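\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\newtheorem{Corollary}{\hspace{\parindent}\bf Corollary}[section]
\newtheorem{Definition}{\hspace{\parindent}\bf Definition}[section]
\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\osc}{\mathop{\rm osc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{\textbf{A characterization of regularity for\\ porous medium equations with general diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sub-Markov generators $L$ for which bounded solutions, of any sign, of
$$
\frac{\partial u}{\partial t}+L(|u|^{m-1}u)=0,\qquad m>0,
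$$
acquire a scale invariant modulus of continuity in time, in the uniform norm. For each $m$, this happens if and only if $e^{-tL}$ is analytic in $L^\infty$. No symmetry, kernel bound or functional inequality is assumed. The estimate also holds for every Lipschitz nondecreasing nonlinearity, however degenerate. Continuity in space and H\"older continuity pass from the linear flow to the nonlinear one. In particular, solutions are H\"older continuous for all $m>0$ and all nondegenerate strictly stable operators, singular and nonsymmetric ones included.
\end{abstract}

\section{Introduction}

We study the regularity of bounded solutions to the problem
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\dfrac{\partial u}{\partial t}+L\varphi(u)=0,&\qquad x\in X,\ t>0,\\[3mm]
u(x,0)=f(x),&\qquad x\in X,
\end{array}\right.
\end{equation}
where $X$ is a measure space, $-L$ generates a sub-Markov semigroup $P_t=e^{-tL}$, and $\varphi$ is nondecreasing. The model nonlinearity is $\varphi(u)=|u|^{m-1}u$, $m>0$. We write $w=\varphi(u)$.

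The case $L=(-\Delta)^{1/2}$ was treated by de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez in \cite{PQRV}, and the other fractional Laplacians in \cite{PQRV2}. Much of their theory has a counterpart for general $L$. There is an $L^1$-contraction semigroup \cite{CP}, and there are general criteria for the $L^1$-$L^\infty$ smoothing effect \cite{CH,BE}. Continuity is different. In \cite{PQRV} it rests on a theorem of Athanasopoulos and Caffarelli \cite{AC}, which uses the harmonic extension. It cannot hold for all $L$, since $L=\partial_x$ gives a conservation law and shocks appear. Our aim is to find the property of $L$ which is responsible for it.

\medskip

\noindent{\sc Previous work.} For second order operators, continuity goes back to \cite{CF,CE,DB,Sacks,Ziemer}. Arbitrary Lipschitz $\varphi$ were considered by DiBenedetto and Vespri \cite{DV}, for general principal parts if $N=2$ and for the Laplacian if $N\ge3$; see also \cite{GL}. For nonlocal operators, the result of \cite{AC} has been extended to rough kernels \cite{PQR1,PQR2}, to local solutions \cite{KLP}, and recently to tails which are only integrable in time \cite{Li}. Higher regularity for the fractional Laplacian is proved in \cite{VPQR}.

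These nonlocal results concern symmetric kernels comparable to $|x-y|^{-N-\sigma}$ near the diagonal, and rely on energy and Sobolev inequalities. For stable operators with a singular spectral measure, such as $\sum_j(-\partial_{x_j}^2)^{\sigma/2}$, a linear theory aimed at \eqref{main} was developed in \cite{PQR3}. We know of no earlier continuity theorem for \eqref{main} with an abstract generator.

\medskip

\noindent{\sc Main results.} The property we look for turns out to be the analyticity of $P_t$ in $L^\infty$. If it holds, $w$ has a modulus of continuity in time which depends on $L$ only through one constant. This is true for every Lipschitz $\varphi$ and for fast diffusion. Conversely, such a modulus for one value of $m$ implies analyticity. Moreover, $w(t)$ is uniformly close to $P_hw(t)$, so it inherits the continuity of the linear flow, both in the interior and at the boundary. If the linear flow satisfies the usual H\"older and exit time estimates, then solutions of the porous medium equation are H\"older continuous for every $m>0$.

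The reason can be described informally. When analyticity fails, the elapsed time can be read off from the position of the underlying process. In that coordinate \eqref{main} is a conservation law, and it carries shocks. When analyticity holds, we run a De Giorgi iteration whose only measures are the resolvent kernels $(I+L)^{-1}(x,\cdot)$. The gain usually supplied by the Sobolev inequality comes here from the time variable. It is obtained by cutting $u$ into thin slices, each of which almost solves a linear equation. This is in the spirit of the kinetic formulation of Lions, Perthame and Tadmor \cite{LPT}. Averaging lemmas have been combined with De Giorgi's method in other settings in \cite{GIMV,Si}.

Section \ref{s2} contains the statements. In Section \ref{s3} we reduce the continuity theorem to an a priori estimate, which is proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} deals with H\"older regularity and Section \ref{s7} with the converse. Examples and comments are given in Section \ref{s8}. The linear lemmas are in the Appendix.

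\medskip

\noindent{\sc Notations.} A \emph{modulus} is a nondecreasing function $\omega$ with $\omega(0+)=0$. The symbol $\|\cdot\|$ stands for the uniform norm and for the associated operator norm. We abbreviate $u^m=|u|^{m-1}u$.

\section{Preliminaries and main results}\label{s2}

Let $(X,\mu)$ be a $\sigma$-finite measure space. We assume that $P_t=e^{-tL}$ is a strongly continuous semigroup of positive contractions in $L^1$, and that $0\le g\le1$ implies $P_tg\le1$. It extends to a weakly-$*$ continuous semigroup in $L^\infty$, whose generator we also call $-L$. The function $\varphi$ is continuous and nondecreasing, with $\varphi(0)=0$.

\begin{Definition}
For $f\in L^1\cap L^\infty$, the solution to Problem \eqref{main} is the mild solution $u\in C([0,\infty):L^1)$ of Crandall and Pierre {\rm\cite{CP}}.
\end{Definition}

The construction is recalled in Section \ref{s3}. If $L$ is a symmetric pure jump L\'evy operator, $u$ is the only distributional solution which is bounded in $L^1\cap L^\infty$ \cite{TEJ}. In particular, it is the solution of \cite{PQRV} when $L=(-\Delta)^{1/2}$.

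We say that $P_t$ is \emph{analytic in $L^\infty$} if for some $K\ge1$
\begin{equation}\label{an}
\|P_{t+h}-P_t\|\le K\,\frac ht\qquad\text{for }0<t\le1,\ h>0 .
\end{equation}
We consider two classes of nonlinearities. Given $M>0$ and $\Lambda\ge1$, we require that one of the following holds for all $a,b\in[-M,M]$:
\begin{align}
&|\varphi(a)-\varphi(b)|\le\Lambda|a-b|,\label{slow}\\
&\Lambda^{-1}|a-b|\le|\varphi(a)-\varphi(b)|\le\Lambda|a-b|^\kappa,\quad\text{for some }\kappa\in(0,1].\label{fast}
\end{align}
In the first case we put $\kappa=1$. Condition \eqref{slow} covers $m\ge1$ and Stefan problems with any number of phases. Condition \eqref{fast} covers all $0<m<1$.

\begin{Theorem}\label{T1}
Assume \eqref{an}, and either \eqref{slow} or \eqref{fast}. There is a modulus $\omega$, depending only on $K,\Lambda,\kappa,M$, such that every solution with $\|f\|\le M$ satisfies
\begin{equation}\label{est}
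\|w(t+h)-w(t)\|+\|P_hw(t)-w(t)\|\le\omega\Big(\frac h{\min\{t,1\}}\Big),\qquad t,h>0 .
\end{equation}
\end{Theorem}

Thus $w(t)$ belongs to every closed subspace of $L^\infty$ which contains $P_h(L^\infty)$ for all $h>0$. For instance, if $P_t$ is strong Feller, then $w$ is continuous in $(x,t)$ for $t>0$. The hypothesis on $L$ is necessary, for each exponent separately.

\begin{Theorem}\label{T2}
Fix $m>0$ and let $\varphi(u)=u^m$. Suppose that there is a modulus $\omega$ such that $\|w(t+h)-w(t)\|\le\omega(h/t)$ for $0<t\le1$, $h>0$ and all solutions with $0\le f\le1$. Then \eqref{an} holds for some $K$.
\end{Theorem}

For $m=1$ this is a version of the classical criterion of Neuberger and Kato \cite{Kato}.

Let now $(X,d)$ be a separable metric space and $\mu$ a Borel measure with full support. We consider two further linear estimates, with exponents $\sigma,\beta>0$, for all $x\in X$, $0<r\le1$ and $0<t\le1$:
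\begin{align}
&P_t\one_{B(x,2r)}\ge1-Ktr^{-\sigma}\quad\text{in }B(x,r),\label{exit}\\
&\osc_{B(x,r)}P_tg\le K(rt^{-1/\sigma})^\beta\|g\|,\qquad g\in L^\infty.\label{holin}
\end{align}

\begin{Theorem}\label{T3}
Assume \eqref{an}, \eqref{exit} and \eqref{holin}, and let $\varphi(u)=u^m$, $m>0$. There is $\alpha=\alpha(m,K,\sigma,\beta)>0$ such that every solution, of any sign, belongs to $C^\alpha(X\times[\tau,\infty))$ for all $\tau>0$. Its norm is bounded in terms of $m,K,\sigma,\beta,\tau$ and $\|f\|$.
\end{Theorem}

We single out some applications.

\begin{Corollary}\label{C1}
$i)$ If $-L$ generates a strictly $\sigma$-stable process in $\mathbb R^N$, $0<\sigma\le2$, whose symbol satisfies ${\rm Re}\,\psi(\xi)\ge c|\xi|^\sigma$, then Theorems {\rm\ref{T1}} and {\rm\ref{T3}} apply.

\noindent$ii)$ Let $e^{-t\mathcal A}$ be any semigroup as at the beginning of this section. Then Theorem {\rm\ref{T1}} applies to $L=\mathcal A^s$, $0<s<1$, and to $L=\log(I+\mathcal A)$, with a modulus which does not depend on $\mathcal A$ or $X$.

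\noindent$iii)$ For $L=(-\Delta)^{\sigma/2}$, $0<\sigma<2$, and $\varphi$ as in Theorem {\rm\ref{T1}}, the function $w$ has a modulus of continuity in $\mathbb R^N\times[\tau,\infty)$ independent of the dimension $N$.
\end{Corollary}

\section{Approximate solutions}\label{s3}

\subsection{Construction}

We use three known facts.

(a) For $c>0$, the operator $u\mapsto(c+L)\varphi(u)$, with domain $\{u\in L^1:\varphi(u)\in D(L)\}$, is $m$-accretive in $L^1$. Its resolvents preserve order and do not increase any $L^p$ norm \cite{BS}.

(b) As $c\to0$, these resolvents converge to those of an $m$-accretive extension of $L\varphi$ \cite{CP}. This extension generates our solutions.

(c) Convergence of the resolvents of $m$-accretive operators implies convergence of the semigroups, for data in the closure of the domains \cite{BP}.

The domain in (a) is dense. Indeed, let $u_\lambda+\lambda(c+L)\varphi(u_\lambda)=f\in L^1\cap L^\infty$. Then $(I+L)^{-1}(u_\lambda-f)\to0$ uniformly as $\lambda\to0$, so $u_\lambda\rightharpoonup f$ in $L^2$. Since $\|u_\lambda\|_p\le\|f\|_p$, the convergence is strong in $L^2$, and then in $L^1$.

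We have $(I-P_\epsilon)/\epsilon\to L$ on $D(L)$. By (a)--(c) there are sequences $\epsilon_n,c_n\to0$ in $(0,1]$ such that $u$ is the limit in $C_{loc}([0,\infty):L^1)$ of the solutions of
\begin{equation}\label{app}
\partial_tu_n+L_nw_n=-c_nw_n,\qquad w_n=\varphi(u_n),\qquad L_n=\frac{I-P_{\epsilon_n}}{\epsilon_n},
\end{equation}
with datum $f$. They satisfy $\|u_n\|\le\|f\|$, and $u_n\in C^1([0,\infty):L^\infty)$ because $L_n$ is bounded. In the limit we get
\begin{equation}\label{weak}
L\int_s^tw(r)\,dr=u(s)-u(t).
\end{equation}

Condition \eqref{an} gives $\|P_{(i+1)\epsilon}-P_{i\epsilon}\|\le2K/(i+1)+K\epsilon$ for all integers $i\ge0$. Since $e^{-tL_n}=e^{-t/\epsilon_n}\sum_i(t/\epsilon_n)^iP_{i\epsilon_n}/i!$, we obtain
\begin{equation}\label{ann}
\|tL_ne^{-tL_n}\|\le3K,\qquad0<t\le1 .
\end{equation}

\subsection{The a priori estimate}

Let $B(X)$ be the space of bounded measurable functions on a measurable space $X$. In the next theorem, and in Sections \ref{s4} and \ref{s5}, $L=\lambda(I-Q)$, where $\lambda>0$ and $Q$ is a sub-Markov kernel, and $P_t=e^{-tL}$. The estimates do not depend on $\lambda$.

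\begin{Theorem}\label{TA}
Assume that $\|tLP_t\|\le K$ for $0<t\le1$. Let $\varphi$ be an increasing homeomorphism of $[-1,1]$ which satisfies \eqref{slow} or \eqref{fast} there. Let $0\le H\in B(X)$ satisfy $LH\ge-A$, and put $D=\{H<2\}$. Let $u\in C([-1,0]:B(X))$, $|u|\le1$, and $w=\varphi(u)$ satisfy
\begin{equation}\label{ineq}
\Big|u(t)-u(s)+\int_s^tLw\Big|\le A(t-s)\quad\text{in }D,\qquad s<t .
\end{equation}
Then there is a modulus $\omega$, depending only on $K,\Lambda,\kappa,A$, such that
$$
\osc_{[-h,0]}w(x,\cdot)\le8H(x)+\omega(h),\qquad x\in X,\ 0<h\le1 .
$$
\end{Theorem}

The function $H$ serves to localize the estimate. The theorem also holds in $L^\infty(\mu)$. Indeed, the Gelfand representation identifies $L^\infty(\mu)$ with $C(Z)$, $Z$ compact, and a positive contraction $Q$ with a sub-Markov kernel on the Baire sets of $Z$. Operator norms and inequalities are preserved.

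\medskip

\noindent{\it Proof of Theorem \ref{T1}.} Consider $u_n$. We may assume that $\varphi$ is strictly increasing. Under \eqref{slow} this follows by adding a small multiple of the identity, since \eqref{app} is then a Lipschitz ODE in $L^\infty$. Divide $u_n$ and $w_n$ by $2\max\{M,|\varphi(\pm M)|\}$. Continue the resulting nonlinearity affinely from the rescaled interval $[-M,M]$ to the points $\pm(1,1)$. The new slopes lie in $[1/2,2]$.

Put $t_*=\min\{t,1\}$, let $h\le t_*$, and rescale $[t+h-t_*,t+h]$ to $[-1,0]$. By \eqref{ann}, Theorem \ref{TA} applies to $t_*L_n$ with $H=0$ and $A=1$. Letting $n\to\infty$ we bound the first term in \eqref{est}. Next, by \eqref{weak}, the mean $W$ of $w$ over $[t,t+r]$ satisfies $\|LW\|\le2M/r$. Hence
$$
\|P_hw(t)-w(t)\|\le2\omega(r/t_*)+2Mh/r ,
$$
and we choose $r=\sqrt{ht_*}$. For $h>t_*$ there is nothing to prove. \qed

It remains to prove Theorem \ref{TA}. We first replace $L$ by $L+I$, and $A$ by $A+1$. We then add to $X$ a cemetery point $\partial$, at which $w=H=0$, and use the operator $g\mapsto(L+I)(g-g(\partial))$, set equal to zero at $\partial$. After increasing $K$ we may therefore assume that
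\begin{equation}\label{glob}
Q1=1,\qquad\|tLP_t\|\le K\quad\text{for all }t>0 .
\end{equation}
We write $u\in\cS(T,\varepsilon)$ if the hypotheses of Theorem \ref{TA} hold on $[-T,0]$ with $A=\varepsilon$, together with \eqref{glob}. Multiplying $L$ by $\delta$ and dividing time by $\delta$ maps $\cS(T,\varepsilon)$ into $\cS(T/\delta,\delta\varepsilon)$. The class is also invariant under $u\mapsto-u$, with $\varphi$ replaced by $-\varphi(-\,\cdot)$.

From now on $C$ denotes constants depending only on $K,\Lambda,\kappa$. We often use the following form of the maximum principle: if $F\ge F'$ everywhere and $F(x)=F'(x)$, then $LF(x)\le LF'(x)$.

\section{Level sets}\label{s4}

In this section $u\in\cS(1,1)$. We put $G_\delta=(I+\delta L)^{-1}$, $G=G_1$ and $\rho_x=G(x,\cdot)$. The probability measure $\rho_x$ satisfies
\begin{equation}\label{rho}
\rho_xP_s\le e^s\rho_x,\qquad\int LF\,d\rho_x=F(x)-\int F\,d\rho_x .
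\end{equation}
For $S\subset X\times[-1,0]$ we write $|S|_x=(\rho_x\otimes dt)(S)$.

\subsection{Entropy estimate}

A \emph{level} is a function $\ell\in B(X)$ such that $-1\le\ell\le2$, $\{\ell<1\}\subset D$, and $L\ell\ge-9$ in $\{\ell<1\}$. Given a level, $0<g\le1$ and $k\in[-1,1]$, put $p=\ell+g$ and
$$
Y_k=(w-\max\{p,k\})_+,\qquad Z_k=\big(u-\varphi^{-1}(\max\{p,k\})\big)_+,
$$
$$
\nu_k=\partial_tZ_k+LY_k ,
$$
where $\varphi^{-1}(s)=1$ for $s\ge1$.

\begin{Lemma}\label{L1}
Let $-1\le a<a'\le0$ and $S=\{w>\ell,\ t\ge a\}$. For every $x$ and $k$,
$$
\int_{a'}^0\!\int|\nu_k|\,d\rho_xdt+\big|\{t\in[a',0]:w(x,t)>p(x)\}\big|\le\frac{C\,|S|_x}{g^2(a'-a)} .
$$
\end{Lemma}

\noindent{\it Proof.} With $c=4/g$ we have $Y_k=\Psi_2-\Psi_1$, where
$$
\Psi_1=\big(c(w-p)+\max\{k,p\}-k\big)_+,\quad\Psi_2=\big(c(w-p)+\max\{k,p,w\}-k\big)_+ .
$$
Let $\Psi(w,p)$ be either of these functions. It vanishes for $w\le\ell$. It is the maximum of at most four affine functions $\alpha w-\alpha'p+{\rm const}$, with $0\le\alpha,\alpha'\le c+1$. Put $\Psi^\sharp=\int_{-1}^u\partial_w\Psi(\varphi(\xi),p)\,d\xi$. Then $Z_k=\Psi_2^\sharp-\Psi_1^\sharp$, and $0\le\Psi,\Psi^\sharp\le(C/g)\one_{\{w>\ell\}}$.

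At a point where $w>\ell$, choose an affine function which attains the maximum. Then $L\Psi\le\alpha Lw-\alpha'L\ell$. Also $\partial_t\Psi^\sharp=\alpha\,\partial_tu$ for almost every such $t$, because $\partial_tu=0$ a.e.\ on each level set of $u(x,\cdot)$. Where $w\le\ell$ we have $L\Psi\le0$, and $\partial_t\Psi^\sharp=0$ a.e. Therefore
$$
\nu:=\partial_t\Psi^\sharp+L\Psi\le(C/g)\one_{\{w>\ell\}} .
$$
Let $\zeta(t)$ increase linearly from $\zeta(a)=0$ to $\zeta(a')=1$ and equal $1$ afterwards. By \eqref{rho},
$$
\int_a^0\!\int\zeta\nu\,d\rho_xdt\ge\int_a^0\zeta\,\Psi(x,t)\,dt-\frac{C|S|_x}{g(a'-a)} .
$$
Since $|\nu|=2\nu_+-\nu$, both $\iint\zeta|\nu|\,d\rho_xdt$ and $\int\zeta\Psi(x,t)\,dt$ are at most $C|S|_x/(g(a'-a))$. This bounds the first term in the statement. For the second we use $g/2$ in place of $g$, and $k=-1$. Then $\Psi_2\ge g/2$ where $w>\ell+g$. \qed

\subsection{Time increments}

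Let $Z=Z_{-1}=(u-\varphi^{-1}(p))_+$. For an integer $n\ge1$ put
$$
\xi_i=-1+\frac{2i}n,\quad k_i=\varphi(\xi_i),\quad a_i=\frac{k_i-k_{i-1}}{\xi_i-\xi_{i-1}},\quad E=\sum_{i=0}^n|\nu_{k_i}| .
$$
The number $\bar a=\max a_i$ is at most $n$, and at most $\Lambda$ under \eqref{slow}.

\begin{Lemma}\label{L2}
Let $\rho$ be a measure of mass at most one with $\rho P_s\le e^{\gamma s}\rho$, $\gamma>0$. Let $[a,b]\subset[-1,0]$, $0<h'\le h$, and put
$$
\Theta=e^{8\gamma\bar ah},\qquad\Sigma=(\rho\otimes dt)\{w>\ell,\ a\le t\le b\}.
$$
Then
\begin{align*}
\int_{a+2h}^b\!\int|Z(t)-Z(t-h')|^2d\rho\,dt&\le C\Big(\frac{h'}h\Big)^2\min\{\Theta\Sigma,\,b-a\}\\
&\quad+C\Theta\Big(\frac\Sigma n+h\int_a^b\!\int E\,d\rho\,dt\Big).
\end{align*}
\end{Lemma}

\noindent{\it Proof.} Let $z_i=Z_{k_{i-1}}-Z_{k_i}$ and $y_i=Y_{k_{i-1}}-Y_{k_i}$, so that $Z=\sum_{i=1}^nz_i$. Here $z_i$ is the length of $(\xi_{i-1},\xi_i)\cap(\varphi^{-1}(p),u)$, and $y_i$ is the length of its image under $\varphi$. Write $y_i=a_i(z_i+e_i)$. Then $|z_i|,|e_i|\le2/n$, and both vanish where $w\le\ell$. Moreover, $e_i=0$ unless $u$ or $\varphi^{-1}(p)$ lies in $(\xi_{i-1},\xi_i)$. So at each point at most two of the $e_i$ are nonzero. With norms taken with respect to $\rho\otimes dt$ on $X\times[a,b]$, it follows that
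$$
\sum_i\|z_i\|_2\le2\Sigma^{1/2},\qquad\sum_i\|e_i\|_2\le C(\Sigma/n)^{1/2}.
$$
Each slice solves the linear equation $\partial_tz_i+a_iLz_i=\nu_{k_{i-1}}-\nu_{k_i}-a_iLe_i$. Hence
\begin{align*}
z_i(t)=P_{a_is}z_i(t-s)&-\int_0^sa_iLP_{a_ir}\,e_i(t-r)\,dr\\
&+\int_0^sP_{a_ir}(\nu_{k_{i-1}}-\nu_{k_i})(t-r)\,dr .
\end{align*}
We use this formula at time $t$ with $s=h+h'$, and at time $t-h'$ with $s=h$. Subtracting and adding in $i$ gives $Z(t)-Z(t-h')=F_0+F_1+F_2$, according to the three terms. The first one is
$$
F_0=\sum_i\big(P_{a_i(h+h')}-P_{a_ih}\big)z_i(t-h-h').
$$
By Lemma \ref{A1}, $|F_0|\le2Kh'/h$ and $\|F_0\|_2^2\le C\Theta(h'/h)^2\Sigma$. The same lemma and Plancherel's theorem in $t$, with $e_i$ extended by zero outside $[a,b]$, give $\|F_1\|_2^2\le C\Theta\Sigma/n$. Finally, $\|F_2\|_1\le C\Theta h\|E\|_1$. Since $0\le Z\le2$, we have $|Z(t)-Z(t-h')|^2\le4(F_0+F_1)^2+4|F_2|$, and the result follows. \qed

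\subsection{From measure to pointwise bounds}

\begin{Proposition}\label{DG}
For each $\eta\in(0,1]$ there is $\varepsilon_0>0$, depending only on $\eta,K,\Lambda,\kappa$, with the following property. If $\ell\le1$ is a level and $|\{w>\ell\}|_x\le\varepsilon_0$ whenever $\ell(x)<1$, then $w\le\ell+\eta$ in $X\times[-1/2,0]$.
\end{Proposition}

\noindent{\it Proof.} Put $\ell_j=\ell+\eta(1-2^{-j})$, $t_j=-1/2-2^{-j-1}$ and
$$
U_j=\sup_{\ell(x)<1}|\{w>\ell_j,\ t\ge t_j\}|_x .
$$
We apply Lemma \ref{L1} to the level $\ell_j$, with $g=\eta2^{-j-2}$, $a=t_j$ and $a'=t_j+2^{-j-3}$. Its right-hand side is at most $d_j=C_1^{j+1}U_j$ when $\ell(x)<1$, where $C_1\ge1$ depends also on $\eta$. Since $Z(y,\cdot)=0$ if $\ell(y)\ge1$, we get
\begin{equation}\label{thin}
|\{t\in[a',0]:Z(y,t)>0\}|\le d_j\qquad\text{for every }y\in X .
\end{equation}
We may assume $d_j>0$. Let $n=\lfloor(2d_j)^{-1/3}\rfloor$, and suppose first that $n\ge2^{j+4}$. We use Lemma \ref{L2} on $[a',0]$, with $\rho=\rho_x$, $\ell(x)<1$, $h=n^{-2}$ and $h'\le n^{-3}$. Here $\Theta\le e^8$ and $a'+2h\le t_{j+1}$, so
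$$
\int_{t_{j+1}}^0\!\int|Z(t)-Z(t-h')|^2d\rho_xdt\le Cd_j/n .
$$
Where $w>\ell_{j+1}=\ell_j+2g$ we have $Z\ge(g/\Lambda)^{1/\kappa}$. On the other hand, by \eqref{thin}, $Z(y,t-h')=0$ for at least half of the values $h'\in(0,n^{-3})$. Averaging in $h'$ we obtain $U_{j+1}\le C(\Lambda/g)^{2/\kappa}d_j/n$. Therefore
$$
U_{j+1}\le C_2^{j+1}U_j^{4/3}
$$
for some $C_2\ge2C_1$. If $n<2^{j+4}$, then $1\le2^{j+4}(2d_j)^{1/3}$, and an inequality of the same form follows from $U_{j+1}\le U_j$.

If $U_0\le\varepsilon_0=C_2^{-12}$, induction gives $U_j\le C_2^{-3j}\varepsilon_0$. Thus $d_j\to0$. By \eqref{thin}, for every $y$ we have $w(y,t)\le\ell(y)+\eta$ for almost every $t\in[-1/2,0]$, and then for all of them by continuity. \qed

We measure the oscillation in an interval $I=[t_0-\delta,t_0]\subset[-1,0]$ by
$$
q_I(x)=\one_{\{H<1/2\}}(x)\,\frac1{\delta^2}\int_I\int_I|u(x,t)-u(x,t')|^2dt\,dt' .
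$$

\begin{Lemma}\label{L3}
For each $\eta\in(0,1]$ there is $C_\eta$, depending only on $\eta,K,\Lambda,\kappa$, with the following property. For every such $I$ there are $\ell^\pm\in B(X)$ with $\pm L\ell^\pm\ge-9/\delta$ in $X$, $\pm\ell^\pm\ge1$ outside $D$, and
$$
\ell^-\le w\le\ell^+\ \text{ in }X\times[t_0-\tfrac\delta2,t_0],\qquad\ell^+-\ell^-\le4\eta+8H+C_\eta G_\delta q_I .
$$
\end{Lemma}

\noindent{\it Proof.} By scaling we may take $I=[-1,0]$. Let $W=\int_Iw\,dt$, so that $|LW|\le3$ in $D$. Define
$$
d(x)=|\{t\in I:|w-W|>\eta+4H\}|,\qquad V=Gd .
$$
The function $d$ vanishes where $H\ge1/2$, and Chebyshev's inequality gives $d\le(\Lambda/\eta)^{2/\kappa}q_I$. Also $LV\ge-V$. Put
$$
\ell=\min\{W+\eta+4H+2V/\varepsilon_0,\,1\}.
$$
Where $\ell=1$ we have $L\ell\ge0$. Where $\ell<1$ we have $H<1/2$ and $V<\varepsilon_0$. At such points $L\ell\ge-3-4-2$ and $|\{w>\ell\}|_x\le V(x)<\varepsilon_0$. By Proposition \ref{DG} we may take $\ell^+=\ell+\eta$. The function $\ell^-$ is obtained from $-u$. \qed

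\subsection{Good intervals}

We now find intervals for which the last term in Lemma \ref{L3} is small. We can prescribe either the final time or the point.

\begin{Lemma}\label{L4}
For each $\eta'>0$ there is $\delta_0>0$, depending only on $\eta',K,\Lambda,\kappa$, such that for every $x_0\in X$:

\noindent$i)$ There is $\delta\in[\delta_0,1/2]$ such that $\int G_\delta q_I\,d\rho_{x_0}\le\eta'$ for $I=[-\delta,0]$.

\noindent$ii)$ Under \eqref{slow}, there are $\delta\in[\delta_0,1/2]$ and $t_0\in[-1/4,-1/8]$ such that $G_\delta q_I(x_0)\le\eta'$ for $I=[t_0-\delta,t_0]$.
\end{Lemma}

\noindent{\it Proof.} We use the level $\min\{H-1,1\}$ with $g=1/4$, both for $u$ and for $-u$. Call the two truncations $Z^\pm$, and let $E$ now be the sum of the two corresponding functions. In $\{H<1/2\}$ we have $p<-1/4$. Hence there
$$
|u(t)-u(t')|\le|Z^+(t)-Z^+(t')|+|Z^-(t)-Z^-(t')| .
$$
By Lemma \ref{L1},
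\begin{equation}\label{total}
\int_{-1/2}^0\int E\,d\rho_{x_0}dt\le Cn .
\end{equation}
Let $R\ge10$ be a large integer and $\delta_j=R^{-3j}$, $j\ge1$.

$i)$ Take $n=R^2$. The intervals $[-3R\delta_j,-\delta_j/R]$ are disjoint. So there is $\delta=\delta_j$, with $j\le R^4$, whose interval contributes at most $CR^{-2}$ to \eqref{total}. Apply Lemma \ref{L2} on that interval, with $\rho=\rho_{x_0}$, $h=R\delta$ and $h'\le\delta$. Since $\bar ah\le1$, we get
$$
\int_{-\delta}^{-\delta/R}\!\int|Z^\pm(t)-Z^\pm(t-h')|^2d\rho_{x_0}dt\le C\delta/R .
$$
The times in $[-\delta/R,0]$ contribute at most $C/R$ to $q_I$. Thus $\int q_I\,d\rho_{x_0}\le C/R$. We conclude using $\rho_{x_0}G_\delta\le2\rho_{x_0}$.

$ii)$ Consider the measures
$$
\rho^j=\frac1{\delta_j}\int_{\delta_j/R}^\infty e^{-s/\delta_j}P_s(x_0,\cdot)\,ds .
$$
They satisfy $\rho^jP_s\le e^{s/\delta_j}\rho^j$, and $G_{\delta_j}(x_0,\cdot)-\rho^j$ is a positive measure of mass at most $1/R$. For every $s>0$,
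$$
\sum_{j:\,\delta_j<Rs}e^{-s/\delta_j}\le e^{-s}\sum_{j:\,\delta_j<Rs}e^{-s/(2\delta_j)}\le Ce^{-s},
$$
so that $\sum_j\delta_j\rho^j\le C\rho_{x_0}$. By \eqref{total}, given $J$ there is $j\le J$ with $\delta_j\int_{-1/2}^0\int E\,d\rho^jdt\le Cn/J$. Apply Lemma \ref{L2} on $[-1/2,0]$, with $\rho=\rho^j$, $\delta=\delta_j$, $h=R\delta$ and $h'\le\delta$. Now $\bar a\le\Lambda$, so
$$
\int_{-1/3}^0\int|Z^\pm(t)-Z^\pm(t-h')|^2d\rho^jdt\le\frac C{R^2}+Ce^{8\Lambda R}\Big(\frac1n+\frac{Rn}J\Big).
$$
We choose first $n$ and then $J$ so that the right-hand side is at most $C/R$. The mean of $\int q_I\,d\rho^j$ over $t_0\in[-1/4,-1/8]$ is then at most $C/R$. Since $q_I\le4$, some $t_0$ satisfies $G_\delta q_I(x_0)\le C/R$. \qed

\section{Decay of the oscillation}\label{s5}

For $u\in\cS(T,\varepsilon)$ and $0<r\le T$ we put
$$
\overline w_r=\max_{[-r,0]}w,\quad\underline w_r=\min_{[-r,0]}w,\quad O_r=\overline w_r-\underline w_r,\quad\Omega(r)=\sup_X\,(O_r-8H).
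$$
The maximum and the minimum are taken in time, for each fixed $x$.

\begin{Lemma}\label{L5}
In $D$ we have, for $r<r'$,
$$
\int_r^{r'}L\overline w_s\,ds\le\varphi^{-1}(\overline w_{r'})-\varphi^{-1}(\overline w_r)+\varepsilon(r'-r).
$$
The symmetric inequality holds for $\underline w$.
\end{Lemma}

\noindent{\it Proof.} Fix $x\in D$. The function $U(s)=\varphi^{-1}(\overline w_s(x))=\max_{[-s,0]}u(x,\cdot)$ is Lipschitz and nondecreasing. Let $s$ be a point of differentiability, and let the maximum be attained at time $t$. Then $L\overline w_s(x)\le Lw(x,t)$. If $t>-s$, then \eqref{ineq} on $[t-h,t]$ gives $Lw(x,t)\le\varepsilon$. If $t=-s$, then $U(s+h)-U(s)\ge u(x,t-h)-u(x,t)$, and \eqref{ineq} gives $Lw(x,t)\le U'(s)+\varepsilon$. In both cases $L\overline w_s(x)\le U'(s)+\varepsilon$. \qed

\begin{Proposition}\label{decay}
For each $\omega_0\in(0,1)$ there is $\varepsilon\in(0,1/8)$, depending only on $\omega_0,K,\Lambda,\kappa$, such that if $u\in\cS(1/\varepsilon,\varepsilon)$ and $\Omega(1/\varepsilon)\ge\omega_0$, then $\Omega(\varepsilon)\le\Omega(1/\varepsilon)-\varepsilon$.
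\end{Proposition}

\noindent{\it Proof.} Write $\Omega=\Omega(1/\varepsilon)\le2$. Put $\eta=\omega_0/10$ and $\eta'=\eta/(2C_\eta)$, and let $\delta_0$ be given by Lemma \ref{L4}. These numbers do not depend on $\varepsilon$. Suppose that there is $x_0$ with
\begin{equation}\label{contra}
O_\varepsilon(x_0)>\Omega+8H(x_0)-\varepsilon .
\end{equation}
We show that this is impossible if $\varepsilon$ is small.

\medskip

{\sc Fast diffusion, condition \eqref{fast}.} For $\varepsilon\le s\le1$ let
$$
F_s=\min\{\Omega+8H-O_s,\,\Omega\}.
$$
It is nonnegative and nonincreasing in $s$, it equals $\Omega$ outside $D$, and $F_\varepsilon(x_0)\le\varepsilon$. We claim that
$$
\Lambda(F_{r'}-F_r)\le\int_r^{r'}(LF_s+10\varepsilon)\,ds\qquad\text{in }X .
$$
On an interval where $F_s(x)=\Omega$, this holds because $LF_s(x)\ge0$. On an interval where $F_s(x)<\Omega$, we have $x\in D$ and $LF_s(x)\ge8LH(x)-LO_s(x)$. The claim then follows from Lemma \ref{L5}, since $\varphi^{-1}$ is $\Lambda$-Lipschitz.

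Consequently, the upper right derivative of the continuous function $s\mapsto P_{(s-\varepsilon)/\Lambda}F_s(x_0)$ is at most $10\varepsilon$. So this function is at most $11\varepsilon$ in $[\varepsilon,1]$.

Take $\delta$ from Lemma \ref{L4}\,$i)$. We have $F_{\delta/2}\le F_s$ for $s\le\delta_0/2$. Hence, if $\varepsilon\le\delta_0/6$,
$$
P_tF_{\delta/2}(x_0)\le11\varepsilon\qquad\text{for }\frac{\delta_0}{4\Lambda}\le t\le\frac{\delta_0}{3\Lambda} .
$$
By Lemmas \ref{A1} and \ref{A3}, the number $GF_{\delta/2}(x_0)=\int_0^\infty e^{-t}P_tF_{\delta/2}(x_0)\,dt$ is smaller than $\omega_0/4$ if $\varepsilon$ is small.

On the other hand, $C_\eta G_\delta q_I\le\eta$ on a set of $\rho_{x_0}$-measure at least $1/2$. On that set Lemma \ref{L3} gives $O_{\delta/2}-8H\le5\eta$, so that $F_{\delta/2}\ge\omega_0/2$. Thus $GF_{\delta/2}(x_0)\ge\omega_0/4$, a contradiction.

\medskip

{\sc Slow diffusion, condition \eqref{slow}.} The idea is that $w(x_0,\cdot)$ is far from one of its extreme values in a good interval, and cannot reach that value afterwards.

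{\sc Step 1.} Let $W^+$ and $W^-$ be the means of $\overline w_s$ and $\underline w_s$ over $s\in[1,1/\varepsilon]$. Then $W^-\le w\le W^+$ in $X\times[-1,0]$, and $W^+-W^-\le\Omega+8H$. By Lemma \ref{L5}, $\pm LW^\pm\le5\varepsilon$ in $D$.

Take $t_0$ and $\delta$ from Lemma \ref{L4}\,$ii)$, and $\ell^\pm$ from Lemma \ref{L3}. At $x_0$ we have $\ell^+-\ell^-\le8H+5\eta$. By \eqref{contra}, for small $\varepsilon$,
$$
(W^+-\ell^+)+(\ell^--W^-)\ge\Omega-\varepsilon-5\eta\ge\omega_0/3\qquad\text{at }x_0 .
$$
Changing the sign of $u$ if necessary, we may assume that $F=W^+-\ell^+$ satisfies $F(x_0)\ge\omega_0/6$. Put
$$
b=\omega_0/12,\qquad D'=\{F>b\}.
$$
Then $D'\subset D$, because $\ell^+\ge1$ outside $D$.

{\sc Step 2.} Let $L'g=\one_{D'}Lg$, acting on functions which vanish outside $D'$. Put $P'_s=e^{-sL'}$ and $v(s)=P_s'\one_{D'}$. Since $L'\one_{D'}\ge0$, the function $v$ is nonincreasing in $s$.

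The function $F'=(F-b)_+\le2$ satisfies $L'F'\le10/\delta_0$ in $D'$. Therefore $2v(s)\ge P_s'F'\ge F'-10s/\delta_0$ there. It follows that $v(s_0)(x_0)\ge b/4$, where $s_0=b\delta_0/20$.

By Lemmas \ref{A2} and \ref{A3}, the function $s\mapsto v(s)(x_0)$ cannot be arbitrarily small on $[\Lambda,2\Lambda]$. By monotonicity,
\begin{equation}\label{surv}
v(s)(x_0)\ge c_0\qquad\text{for }0\le s\le\Lambda,
\end{equation}
where $c_0>0$ depends only on $\omega_0,K,\Lambda$.

{\sc Step 3.} Let $B=W^-+\Omega+8H\ge W^+$ and $y=B-w$. Then $y\ge0$ in $X\times[-1,0]$, and $y(t_0)\ge F>b$ in $D'$. Moreover, $LB\ge-13\varepsilon$ in $D$. By \eqref{slow}, for $x\in D$ and almost every $t$,
$$
-\partial_ty=\partial_tw\le\Lambda(\partial_tu)_+\le\Lambda(Ly+14\varepsilon)_+ .
$$
The function $\psi(t)=b\,v(\Lambda(t-t_0))$ satisfies $-\partial_t\psi=\Lambda L\psi\ge0$ in $D'$. The difference $g=\psi-y$ is nonpositive at $t=t_0$ and outside $D'$. With $e(t)=\|g(t)_+\|$, we have in $D'$
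$$
\partial_tg\le\Lambda(-Lg)_++14\Lambda\varepsilon\le\Lambda\lambda(e-g)+14\Lambda\varepsilon .
$$
Hence $e(t)\le\int_{t_0}^te^{-\Lambda\lambda(t-s)}(\Lambda\lambda e(s)+14\Lambda\varepsilon)\,ds$. Gronwall's lemma gives $e(t)\le14\Lambda\varepsilon(t-t_0)$. By \eqref{surv},
$$
y(x_0,t)\ge bc_0-14\Lambda\varepsilon\qquad\text{for }t_0\le t\le0 .
$$
But \eqref{contra} and $\underline w_\varepsilon\ge W^-$ imply $\overline w_\varepsilon(x_0)>B(x_0)-\varepsilon$. So $y(x_0,t)<\varepsilon$ for some $t\in[-\varepsilon,0]$. This is a contradiction for small $\varepsilon$. \qed

\noindent{\it Proof of Theorem \ref{TA}.} We have $u\in\cS(1,A)$, and we may take $A\ge1$. Given $\omega_0$, let $\varepsilon$ be as above and $r_k=\varepsilon^{2k}/A$. After dividing time by $\varepsilon r_k$, the solution belongs to $\cS(1/\varepsilon,\varepsilon)$. Hence either $\Omega(r_k)<\omega_0$ or $\Omega(r_{k+1})\le\Omega(r_k)-\varepsilon$. Since $\Omega$ is nondecreasing and at most $2$, we get $\Omega(r_k)<\omega_0$ for $k\ge2/\varepsilon$. \qed

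\section{H\"older regularity}\label{s6}

We return to the setting of Section \ref{s2}. The estimate is obtained from Theorem \ref{TA} by intrinsic scaling. Here $C$ depends only on $m,K,\sigma,\beta$.

\medskip

\noindent{\it Proof of Theorem \ref{T3}.} By homogeneity we may assume $\|f\|\le1$. We work with the solutions of \eqref{app}, and write $u,w,\epsilon$ for $u_n,w_n,\epsilon_n$.

Two elementary properties of $\varphi(u)=u^m$ will be used. First, let $I$ be an interval and $J=\varphi^{-1}(I)$. If $J$ and $I$ are mapped affinely onto $[-1,1]$, then $\varphi$ becomes a function which satisfies \eqref{slow} if $m\ge1$, and \eqref{fast} with $\kappa=m$ if $m<1$, with $\Lambda=\Lambda(m)$. Second, there is $b=b(m)\ge2$ such that $|J|\le b|\varphi^{-1}(I')|$ for every subinterval $I'\subset I$ of half the length. Both follow from the fact that $|a^m-c^m|$ is comparable to $|a-c|(|a|+|c|)^{m-1}$.

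{\sc Step 1. The induction.} Fix $x_0\in X$ and $t_0\ge\tau$. Let $\theta\le1/8$, to be chosen, satisfy $b\theta^\sigma\le1/2$. Put $r_k=\theta^k\min\{1,\tau\}^{1/\sigma}$, $B_0=X$, and $B_k=B(x_0,r_k)$ for $k\ge1$. We construct nested intervals $I_k$, with $I_0=[-1,1]$ and $|I_k|=2^{1-k}$, such that
\begin{equation}\label{ind}
w\in I_k\quad\text{in }B_k\times[t_0-T_k,t_0],\qquad T_k=r_k^\sigma\frac{|J_k|}{|I_k|},\quad J_k=\varphi^{-1}(I_k).
\end{equation}
The construction will go on as long as $\epsilon\le r_k^\sigma/C$. Notice that $2\theta^\sigma/b\le T_{k+1}/T_k\le2\theta^\sigma$.

Assume \eqref{ind} up to the index $k$, and write $r=r_k$. If $|g|\le b^{k-j}$ in $B_j$ for $0\le j\le k$, then \eqref{exit} gives, in $B(x_0,r/2)$,
\begin{equation}\label{tail}
P_t\big(|g|\one_{X\setminus B_k}\big)\le C\sum_{j<k}b^{k-j}\,t\,r_{j+1}^{-\sigma}\le Ctr^{-\sigma},\qquad t\le1 .
\end{equation}
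The constant does not depend on $\theta$. Condition \eqref{exit} also gives $0\le L_n1\le K$.

{\sc Step 2. Oscillation in time.} Truncate $u$ to $J_k$ and $w$ to $I_k$, and map these intervals affinely onto $[-1,1]$. Call the results $\widehat u$ and $\widehat w$. Let $s=(t-t_0)/T_k$ and $\widehat L=r^\sigma L_n$. If $z$ is the midpoint of $I_k$, then
$$
2(w-z)/|I_k|=\widehat w+g,
$$
where $g=0$ in $B_k$ and $|g|\le2b^{k-j}$ in $B_j$. In $B(x_0,r/2)$ we have
$$
\partial_s\widehat u+\widehat L\widehat w=r^\sigma\frac{P_\epsilon g}\epsilon-\frac{2r^\sigma}{|I_k|}\big(zL_n1+c_nw\big).
$$
The right-hand side is bounded by $C$, by \eqref{tail} and because $r^\sigma\le|I_k|$.

Given a small $\tau_1$, choose an integer $i_1$ with $\tau_1r^\sigma/2\le i_1\epsilon\le\tau_1r^\sigma$, and define
$$
H=4\Big(1-\frac1{i_1}\sum_{i=0}^{i_1-1}P_{i\epsilon}\one_{B(x_0,r/4)}\Big)\ge0 .
$$
The sum telescopes under $L_n$, so $\widehat LH\ge-8/\tau_1$. By \eqref{exit}, $H\le C\tau_1$ in $B(x_0,r/8)$. If $y\notin B(x_0,r/2)$, the balls $B(y,r/4)$ and $B(x_0,r/4)$ are disjoint, and \eqref{exit} gives $H\ge4-C\tau_1$ near $y$.

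We fix $\tau_1$ so that $8H\le1/8$ in $B(x_0,r/8)$ and $H\ge2$ outside $B(x_0,r/2)$. Theorem \ref{TA} then yields $h>0$, depending only on $m,K,\sigma$, such that
\begin{equation}\label{osct}
\osc_{s\in[-h,0]}\widehat w\le1/4\qquad\text{in }B(x_0,r/8).
\end{equation}

{\sc Step 3. Oscillation in space.} Let $W$ be the mean of $\widehat w+g$ over $s\in[-h,0]$. By \eqref{app} and \eqref{ind}, in $B_j$ we have $|W|\le2b^{k-j}$ and $|\widehat LW|\le Cb^{k-j}/h$. For $t=i_2\epsilon\le r^\sigma$ we write
$$
W=P_t(W\one_{B_k})+P_t(W\one_{X\setminus B_k})+\epsilon\sum_{i=0}^{i_2-1}P_{i\epsilon}L_nW .
$$
Using \eqref{holin} for the first term and \eqref{tail} for the others, we get
$$
\osc_{B_{k+1}}W\le K(\theta rt^{-1/\sigma})^\beta+Ctr^{-\sigma}/h .
$$
Choose $t$ comparable to a small multiple of $hr^\sigma$, and then $\theta$ small, so that this is at most $1/4$ and $2\theta^\sigma\le h$. Together with \eqref{osct}, this shows that the oscillation of $\widehat w$ in $B_{k+1}\times[-h,0]$ is at most $3/4$. Hence \eqref{ind} holds for $k+1$.

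Letting $n\to\infty$, the solution of \eqref{main} satisfies, for every $k$,
$$
\osc_{B_k\times[t_0-(2\theta^\sigma/b)^kT_0,\,t_0]}w\le2^{1-k}.
$$
So $w$ is H\"older continuous, and so is $u=w^{1/m}$. \qed

\section{Necessity of analyticity}\label{s7}

\noindent{\it Proof of Theorem \ref{T2}.} Suppose that \eqref{an} fails for every $K$.

{\sc Step 1. A clock.} There are $\tau_n\to\infty$ and complex functions $g_n\in D(L)\subset L^\infty$ such that
$$
\|g_n\|=1,\qquad\|(L+i\tau_n)g_n\|=o(\tau_n).
$$
Otherwise $\|(L+i\tau)^{-1}\|\le C/|\tau|$ for all large real $|\tau|$. The preadjoint semigroup in $L^1$ would then be analytic \cite{EN}, which gives \eqref{an}.

Multiplying $g_n$ by a constant of modulus one, we find a probability measure $\pi_n\ll\mu$ carried by $\{|g_n-1|<1/n\}$. Fix $R\ge2$, and put $S=2R+1$ and $\lambda_n=\pi/(S\tau_n)$. We have
$$
\|P_{\lambda_ns}g_n-e^{i\pi s/S}g_n\|\to0\qquad\text{for }0\le s\le S .
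$$
Thus the measures $\pi_{n,s}=\pi_nP_{\lambda_ns}$, of mass at most one, satisfy $\int g_n\,d\pi_{n,s}\to e^{i\pi s/S}$. Since $|g_n|\le1$, their mass tends to one, and $g_n\to e^{i\pi s/S}$ in $\pi_{n,s}$-measure.

{\sc Step 2. A conservation law.} Let $E_n=\{\pi/S<\arg g_n<\pi\}$ if $m\ge1$, and $E_n=\{0<\arg g_n<\pi/S\}$ if $m<1$. We intersect $E_n$ with a set of finite measure, so large that $\int_0^S\pi_{n,s}(E_n)\,ds$ decreases by at most $1/n$. Let $u_n$ now denote the solution of \eqref{main} with datum $\one_{E_n}$, so that $0\le u_n\le1$. Define
$$
U_n(s,t)=\int u_n(\lambda_nt)\,d\pi_{n,s},\qquad W_n(s,t)=\int u_n^m(\lambda_nt)\,d\pi_{n,s}.
$$
By \eqref{weak}, $\partial_tU_n=\partial_sW_n$ in the sense of distributions. Let $(U,W)$ be a weak-$*$ limit in $(0,S)\times(0,1)$. If $m<1$, replace it by $(1-U,1-W)$. In both cases
$$
\partial_tU=\partial_sW,\qquad U(s,0)=\one_{\{s>1\}},
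$$
$$
0\le W\le U\le1,\qquad U-W\le C(1-U)^\gamma,
$$
where $\gamma=\min\{m,1\}$ and $C=C(m)$. The last inequality comes from $u-u^m\le m(1-u)$ if $m\ge1$, and from Jensen's inequality if $m<1$. By hypothesis,
\begin{equation}\label{eqc}
|U(s,t+h)-U(s,t)|\le\widetilde\omega(h/t),
\end{equation}
with a modulus $\widetilde\omega$ independent of $R$.

{\sc Step 3. A shock.} For Lipschitz functions $\psi$ and $\zeta$ such that $\psi(s+t)\zeta(s)$ vanishes at $s=0$ and $s=S$,
$$
\frac d{dt}\int U\psi(s+t)\zeta(s)\,ds=\int\big((U-W)\psi'\zeta-W\psi\zeta'\big)\,ds .
$$
Take $\psi(\xi)=(1-\xi)_+$, and $\zeta$ increasing with $\zeta(0)=0$. The right-hand side is nonpositive. Hence $U=0$ for $s+t<1$.

Next take $\zeta=1$, and let $\psi$, supported in $[1,1+r]$, approximate $\one_{\{\xi>1\}}(1-(\xi-1)/r)_+$, where $r\le2R$. Its increasing part has the favourable sign, and we get
$$
\int_{1<s+t<1+r/2}(1-U)\,ds\le\frac2r\int_0^t\int_{1<s+t'<1+r}(U-W)\,ds\,dt' .
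$$
With $r=2R$ the right-hand side is at most $2$. Inserting this bound in the inequality for $r=R$, and using Jensen's inequality, we obtain
\begin{equation}\label{shock}
\int_{1<s+t<2}(1-U)\,ds\le CR^{-\gamma}\qquad\text{for a.e. }t\in(0,1).
\end{equation}
Fix $h<1/4$ with $\widetilde\omega(2h)\le1/2$. For $1/2<t<3/4$ and $1-t-h<s<1-t$ we have $U(s,t)=0$, so $U(s,t+h)\le1/2$ by \eqref{eqc}. The integral in \eqref{shock} at time $t+h$ is then at least $h/2$. This is impossible for large $R$. \qed

\section{Examples, comments and extensions}\label{s8}

\noindent{\it Proof of Corollary \ref{C1}.} $i)$ The kernel of $P_t$ is $p_t(x)=t^{-N/\sigma}\Phi(xt^{-1/\sigma})$. Remove the jumps of length greater than one. The remaining symbol is smooth, its derivatives grow at most polynomially, and its real part is at least $c|\xi|^\sigma-C$. So $\Phi$ is the convolution of a Schwartz function with a probability measure. In particular $\Phi\in W^{2,1}$ and $L\Phi\in L^1$. By scaling,
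$$
\|\partial_tp_t\|_1=C/t,\qquad\|\nabla p_t\|_1=Ct^{-1/\sigma}.
$$
This gives \eqref{an} and \eqref{holin}. Condition \eqref{exit} follows from the standard tail bound $\int_{|x|>r}\Phi\le Cr^{-\sigma}$.

$ii)$ We have $P_t=\int_0^\infty e^{-r\mathcal A}\eta_t(r)\,dr$, so it is enough to bound $\|\partial_t\eta_t\|_1$. For $\mathcal A^s$ the density $\eta_t$ is one-sided stable, and $i)$ applies. For $\log(I+\mathcal A)$ we have $\eta_t=r^{t-1}e^{-r}/\Gamma(t)$. The Cauchy--Schwarz inequality gives $\|\partial_t\eta_t\|_1^2\le(\log\Gamma)''(t)\le C/\min\{t,1\}^2$.

$iii)$ By $ii)$, the constant $K$ depends only on $\sigma$. The one-dimensional bound $\|\nabla e^{r\Delta}g\|\le r^{-1/2}\|g\|$ holds in every dimension. By subordination, $\|\nabla P_hg\|\le C(\sigma)h^{-1/\sigma}\|g\|$. We conclude with \eqref{est}. \qed

\noindent{\sc Further examples.} Part $i)$ includes $\sum_j(-\partial_{x_j}^2)^{\sigma/2}$, one-sided fractional derivatives of order $\sigma\ne1$, and $(-\Delta)^{1/2}+b\cdot\nabla$ with any constant vector $b$. For the zero order operator $\log(I-\Delta)$, the kernel of $P_t$ is integrable, though unbounded for small $t$. So $w$ is uniformly continuous in $\mathbb R^N\times[\tau,\infty)$.

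Condition \eqref{an} also holds for symmetric, uniformly elliptic operators in divergence form with measurable coefficients, with Dirichlet conditions in an arbitrary open set \cite{Ou}. By \eqref{est}, $w(t)$ is then continuous in the interior, and it tends to zero at every boundary point which is regular for the linear problem.

\medskip

\noindent{\sc Integrable data.} The estimates depend on the datum only through its $L^\infty$ norm. They apply to $f\in L^1$ whenever there is an $L^1$-$L^\infty$ smoothing effect. For $L=(-\Delta)^{1/2}$ this is the range $m>(N-1)/N$ of \cite{PQRV}.

\medskip

\noindent{\sc Limitations.} We deal with semigroup solutions and with operators independent of time. For their particular kernels, the results of \cite{KLP,Li} cover all local weak solutions. Theorem \ref{T2} concerns the scale invariant estimate, and does not exclude continuity with some other modulus when \eqref{an} fails. The modulus in Theorem \ref{T1} is not explicit, and we do not claim that it is a power under \eqref{an} alone. Finally, nonlinearities which are degenerate at some levels and singular at others are not covered. Section \ref{s4}, apart from Lemma \ref{L4}\,$ii)$, uses only the H\"older continuity of $\varphi$, but Section \ref{s5} needs more.

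\section{Appendix}

We collect the linear facts used above. Here $L=\lambda(I-Q)$ satisfies \eqref{glob}, and all constants depend only on $K$.

\begin{Lemma}\label{A1}
$i)$ We have $\|P_t-P_s\|\le K\log(t/s)$ for $s<t$. There is $\vartheta\in(0,\pi/4)$ such that $\|P_z\|\le2$ for $|\arg z|\le\vartheta$.

\noindent$ii)$ Let $\rho$ be a finite measure with $\rho P_s\le e^{\gamma s}\rho$, $\gamma\ge0$. Then, for $s>0$ and $\tau\in\mathbb R$, the operators $sLP_s$ and $\int_0^se^{-i\tau r}LP_r\,dr$ have norm at most $Ce^{2\gamma s}$ in $L^2(\rho)$.
\end{Lemma}

\noindent{\it Proof.} $i)$ The first bound follows by integration. For the second, use $\|L^nP_t\|\le(nK/t)^n$ in the Taylor series at $t$.

$ii)$ The hypothesis implies $\rho Q\ll\rho$, so the operators act on $L^p(\rho)$. The operator $e^{-\gamma z}P_z$ is a contraction in $L^1(\rho)$ for $z>0$. It has norm at most $2$ in $L^\infty(\rho)$ for $|\arg z|\le\vartheta$. Stein's interpolation theorem \cite{Stein} gives
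$$
\|P_z\|_{L^2(\rho)\to L^2(\rho)}\le2e^{\gamma|z|}\qquad\text{for }|\arg z|\le\vartheta/2 .
$$
The bound for $sLP_s$ follows from Cauchy's formula. Next,
$$
\int_0^se^{-i\tau r}LP_r\,dr=I-e^{-i\tau s}P_s-i\tau\int_0^se^{-i\tau z}P_z\,dz .
$$
Move the path of the last integral to the two equal sides of the isosceles triangle with base $[0,s]$ and base angle $\vartheta/2$, in the half-plane $\tau\,{\rm Im}\,z\le0$. There $|e^{-i\tau z}|=e^{-|\tau||{\rm Im}\,z|}$, so the integral has norm at most $Ce^{\gamma s}/|\tau|$. \qed

\begin{Lemma}\label{A2}
Let $D'\subset X$ be measurable, and let $L'=\one_{D'}L$ act on functions which vanish outside $D'$. Then $\|e^{-zL'}\|\le C$ in a sector $|\arg z|\le\vartheta'$, with $C$ and $\vartheta'>0$ independent of $D'$.
\end{Lemma}

\noindent{\it Proof.} Let $P_s'=e^{-sL'}$. On nonnegative functions, $0\le P'_s\le P_s$. Suppose that $\|g\|=1$ and $\|(L'+i\tau)g\|\le c|\tau|$, with $\tau\ne0$. Then $\|P_s'g-e^{i\tau s}g\|\le c|\tau|s$. At a point $x$ with $|g(x)|\ge1-c$ we have
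$$
|P_sg(x)-P'_sg(x)|\le1-P'_s\one_{D'}(x)\le1-|P_s'g(x)|\le c+c|\tau|s .
$$
Hence $|P_sg(x)-e^{i\tau s}g(x)|\le c+2c|\tau|s$. Take $s=\pi K/|\tau|$ and $s'=s+\pi/|\tau|$. Then $|P_{s'}g(x)-P_sg(x)|\ge2-Cc$, whereas $\|P_{s'}-P_s\|\le1$ by Lemma \ref{A1}. This is impossible for small $c$.

Thus $\|(L'+i\tau)g\|\ge c|\tau|\|g\|$ for all $g$. Since $L'+z$ is invertible for ${\rm Re}\,z>0$, so is $L'+i\tau$, and $\|(L'+i\tau)^{-1}\|\le1/(c|\tau|)$. This is the resolvent characterization of bounded analytic semigroups \cite{EN}, and the constants depend only on $c$. \qed

\begin{Lemma}\label{A3}
Let $F_n$ be uniformly bounded holomorphic functions in a sector around $(0,\infty)$. If $F_n\to0$ on a nontrivial interval of $(0,\infty)$, then $F_n\to0$ locally uniformly in the sector.
\end{Lemma}

\noindent{\it Proof.} This follows from Montel's theorem and the identity principle. \qed

\end{document}
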